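# Feedback Schemes Within a Constant Number of Bits of Optimal for Gaussian Finite-State Markov Channels with Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine up to an additive constant how many bits can be sent over a Gaussian finite-state Markov channel with noiseless output feedback, instantaneous or delayed channel state information, and an average power constraint. The formula holds for nonzero gains, away from finitely many power levels, and uniformly in the error probability. It is new even for the channel without fading. If a gain can vanish, we find the exact reliability function instead.

## I. Introduction

The capacities of Gaussian fading channels with channel state information (CSI) were obtained in [1] for instantaneous CSI and in [2] for finite-state Markov channels (FSMCs) with delayed CSI. In [3], Liu, Elia and Tatikonda showed that multiplexed Schalkwijk–Kailath (SK) systems [4] achieve every rate below the capacity of a Gaussian FSMC with output feedback. Their theorems assert that the error probability tends to zero. SK-type schemes have since been given for imperfect CSI [5] and for colored noise [6].

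Finer results are known for the additive white Gaussian noise (AWGN) channel with feedback. In [7], building on [8], Gallager and Nakiboğlu showed that at a fixed rate below capacity the reciprocal of the optimal error probability is a tower of exponentials. They found its height up to $o(n)$, where $n$ is the blocklength. In [9], Truong, Fong and Tan showed that at a fixed error probability $\epsilon$ the optimal number of nats is $nC(P/(1-\epsilon))$ plus a second-order term. They placed this term between $-O(\log\cdots\log n)$, with any fixed number of logarithms, and $+O(\sqrt{n\log n})$. We know of no later work closing either gap.

In this paper, we close both gaps, and do so for FSMCs. The largest number of messages satisfies
$$\log M^*=K\,C\!\left(\frac{nP}{(1-\epsilon)K}\right)-\kappa\log K+O(1),\qquad K=n-\log^*\frac n\epsilon ,$$
where $\log^*$ is the iterated logarithm and $\kappa$ is explicit. In particular, there is no term of order $\sqrt n$, although the fading fluctuates on that scale.

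The scheme combines three known devices: the recursion of [3] with the power scaling of Elias [10], the correction phase of [7], [8], and the silencing of a fraction of the messages [9], [11]. Its powers solve a deadline scheduling problem of the kind studied in [12], [13]. In [13], first-order optimality and the solution of a relaxed problem are given for i.i.d. states. Here we need the optimal value up to a constant for Markov states. We obtain it by re-solving, as in revenue management [14], and by martingale duality, as in [15]. The converse requires two further inequalities, Lemmas 4 and 6.

*Organization:* Section II gives the models and the theorems. Sections III and IV treat channels without and with a zero gain. Section V studies the associated control problem, and Section VI gives an example. The converse of the main theorem is in the Appendix.

*Notations:* Logarithms are natural, and $A_i^k:=(A_i,\dots,A_k)$. Let $T_0:=1$, $T_{j+1}:=e^{T_j}$, and $\log^*x:=\min\{j:T_j\ge x\}$, with $\log^*\infty:=\infty$. The least and greatest absolute values of the gain are $s_{\min}$ and $s_{\max}$.

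## II. Channel Models and Fundamental Limits

### A. Channel models

As in [3], the channel is
$$y_k=S_ku_k+N_k,\qquad k=1,\dots,n .$$
The $N_k$ are independent standard Gaussians. The gains $S_0,S_1,\dots$ form a stationary, irreducible, aperiodic Markov chain on $m$ real values, not all zero. The message, gains and noise are independent. The transmitter learns the gains with delay $d\in\{0,1\}$. We write
$$J_k:=S_{k-d},\qquad O_k:=(y_1^k,S_0^k),\qquad \mathcal E_k:=\sum_{t\le k}u_t^2 .$$

**Definition 1.** A code of length $n$ with power budget $P$ has a message $W$ uniform on $\{1,\dots,M\}$, inputs $u_k(W,y_1^{k-1},S_0^{k-d})$ with $\mathbf E\mathcal E_n\le nP$, and a decoder $\hat W(O_n)$. Let $M^*(n,\epsilon,P)$ be the largest $M$ for which $\Pr(\hat W\ne W)\le\epsilon$ is possible. Let $\epsilon^*(n,\rho,P)$ be the infimum of the error probability over codes with $M\ge e^{n\rho}$.

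If $S_0$ is unavailable, our schemes can idle for one channel use. This changes only constants.

### B. Channel capacities

Let $r(s,\gamma):=\frac12\log(1+s^2\gamma)$ and $\bar r(j,\gamma):=\mathbf E[r(S_k,\gamma)\mid J_k=j]$. For a *level* $\nu>0$, let $\Gamma_\nu(j)$ maximize $\nu\bar r(j,\gamma)-\gamma$ over $\gamma\ge0$. Thus
$$\nu\,\partial_\gamma\bar r(j,\Gamma_\nu(j))\le1,\quad\text{with equality if }\Gamma_\nu(j)>0. \tag{1}$$
The power $\Gamma_\nu(j)$ is positive exactly when $\nu$ exceeds the *threshold* $2/\mathbf E[S_k^2\mid J_k=j]$. Define
$$R(\nu):=\mathbf E\,\bar r(J_k,\Gamma_\nu(J_k)),\qquad \Pi(\nu):=\mathbf E\,\Gamma_\nu(J_k),\qquad G(\nu):=\nu R(\nu)-\Pi(\nu).$$
Each $Q>0$ has a unique level $\mu$ with $\Pi(\mu)=Q$. The capacity is $C(Q)=R(\mu)$ [2], [3], and $G(\mu)>0$.

**Definition 2.** A power $Q>0$ is *regular* if its level is not a threshold.

At most $m-1$ powers fail to be regular. Near the level of a regular power, (1) and the implicit function theorem show that $\Gamma_\nu$ is smooth, that $R'>0$, and that
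$$\partial_\nu\Gamma_\nu(j)=\nu\,\partial_\nu[\bar r(j,\Gamma_\nu(j))],\qquad \Pi'=\nu R' . \tag{2}$$
For regular $Q$, let
$$V(Q):=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{k=1}^n r(S_k,\Gamma_\mu(J_k)),$$
$$\kappa(Q):=\frac{V(Q)}{2\mu R'(\mu)}=\frac{V(Q)\,|C''(Q)|}{2C'(Q)^2},\qquad g(Q):=\frac{G(\mu)}\mu=C(Q)-QC'(Q).$$
For $0<\rho<C(P)$, let $\theta\in(0,1)$ be the unique solution of $\theta C(P/\theta)=\rho$.

### C. The channel coding theorems

**Theorem 1.** *Suppose that no gain is zero. Fix $\delta>0$ and a compact interval $\mathcal Q$ of regular powers. There is a constant $c$ with the following property. Whenever $0<\epsilon\le1-\delta$,*
$$K:=n-\log^*(n/\epsilon)\ge1,\qquad\text{and}\qquad Q:=\frac{nP}{(1-\epsilon)K}\in\mathcal Q,$$
*it holds that*
$$\big|\log M^*(n,\epsilon,P)-KC(Q)+\kappa(Q)\log K\big|\le c .$$

*Proof.* We have $M^*\ge1$, and Fano's inequality gives
$$\delta\log M^*\le\log2+s_{\max}^2nP/2=O(K). \tag{3}$$
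This settles bounded $K$. For large $K$, achievability is proved in Section III and the converse in Appendix B. ∎

**Corollary 1.** *Suppose that no gain is zero.*

*i) If $\epsilon\in(0,1)$ is fixed and $Q=P/(1-\epsilon)$ is regular, then*
$$\log M^*(n,\epsilon,P)=nC(Q)-\kappa(Q)\log n-g(Q)\log^*n+O(1).$$

*ii) If $0<\rho<C(P)$ and $Q=P/\theta$ is regular, then*
$$\log^*\frac1{\epsilon^*(n,\rho,P)}=(1-\theta)n-\frac{\kappa(Q)}{g(Q)}\log n+O(1).$$

*Proof.* The derivative of $K\mapsto KC(E/K)$ is $g(E/K)$, and $g$ and $\kappa$ are smooth near $Q$. This gives i).

For ii), take an integer $K=\theta n+x$ with $x=O(\log n)$, and put $\epsilon=n/T_{n-K}$. Theorem 1 gives $\log M^*=n\rho+gx-\kappa\log n+O(1)$. Hence, for a large constant $c'$, we have $\epsilon^*\le\epsilon$ if $gx\ge\kappa\log n+c'$, and $\epsilon^*\ge\epsilon$ if $gx\le\kappa\log n-c'$. Finally, $T_{n-K-1}\le1/\epsilon\le T_{n-K}$. ∎

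For the AWGN channel every power is regular and $\kappa=0$. Parts i) and ii) then close the gaps in [9] and [7], respectively.

**Theorem 2.** *Suppose that $0$ is a gain, and let $p_{00}:=\Pr(S_k=0\mid S_{k-1}=0)$. For all $P>0$ and $0<\rho<C(P)$,*
$$\lim_{n\to\infty}-\frac1n\log\epsilon^*(n,\rho,P)=(1-\theta)\log\frac1{p_{00}}\in(0,\infty].$$

The proof is in Section IV. Everywhere else we work under the assumptions of Theorem 1. We write $\mu$ for the level of $Q$, and abbreviate $G:=G(\mu)$ and $\kappa:=\kappa(Q)$, so that $Q+G=\mu C(Q)$. Implied constants depend only on the channel, $\delta$ and $\mathcal Q$.

## III. The Optimal Scheme for Channels with Nonzero Gains

### A. The proposed communication system

Let there be $M_0$ messages, and let $\gamma_k\ge0$ be a function of $S_0^{k-d}$. Put
$$a_k:=\sqrt{1+S_k^2\gamma_k},\qquad b_k:=\frac{S_k\sqrt{\gamma_k}}{a_k},\qquad \phi_k:=\prod_{t\le k}a_t^{-1}.$$
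Starting from $x_0:=W/M_0$ and $\hat x_0:=0$, the terminals run
$$u_k=\sqrt{\gamma_k}\,x_{k-1},\qquad x_k=a_kx_{k-1}-b_ky_k,\qquad \hat x_k=\hat x_{k-1}+\phi_kb_ky_k. \tag{4}$$
Because the power enters as an input scaling, one scalar system suffices and the multiplexing of [3] is not needed.

**The closed-loop equation and end-to-end equation.** Substituting for $y_k$ gives $x_k=a_k^{-1}x_{k-1}-b_kN_k$, where $a_k^{-2}+b_k^2=1$. Given $W$ and the gains, therefore, $x_k\sim\mathcal N(\phi_kx_0,1-\phi_k^2)$. In particular $\mathbf Eu_k^2\le\mathbf E\gamma_k$. By induction $\hat x_k=x_0-\phi_kx_k$. Under the same conditioning, when $\phi_k<1$,
$$\frac{M_0\hat x_k}{1-\phi_k^2}\sim\mathcal N\!\left(W,\frac{M_0^2}{\phi_k^{-2}-1}\right),\qquad \log\frac1{\phi_k}=\sum_{t\le k}r(S_t,\gamma_t). \tag{5}$$

### B. Choice of parameters

We choose the powers so that $\log(1/\phi_K)$ reaches a target $L$ on every sequence of gains. Fix $\eta>0$ so that $I:=[\mu-2\eta,\mu+2\eta]$ lies in $[\mu/2,2\mu]$ and contains no threshold, for every $Q\in\mathcal Q$.

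We use the Poisson equation of a finite irreducible chain. If $f(S_{k-1},S_k)$ has stationary mean $\bar f$, there is a unique $v$ of stationary mean zero for which
$$f(S_{k-1},S_k)-\bar f+v(S_k)-v(S_{k-1}) \tag{6}$$
is a martingale difference. This $v$ depends linearly on the vector $(\mathbf E[f\mid S_{k-1}=i])_i$.

Let $v_\nu$ and $w_\nu$ be the solutions for $r(S_k,\Gamma_\nu(J_k))$ and $\Gamma_\nu(J_k)$, and put
$$R_t(\nu,i):=tR(\nu)+v_\nu(i),\qquad \Pi_t(\nu,i):=t\Pi(\nu)+w_\nu(i).$$
By (2) and linearity,
$$\partial_\nu\Pi_t=\nu\,\partial_\nu R_t . \tag{7}$$
With $t_k:=K-k$, the following are bounded martingale differences, smooth in $\nu\in I$:
$$\begin{aligned}\xi_k(\nu)&:=r(S_k,\Gamma_\nu(J_k))+R_{t_k}(\nu,S_k)-R_{t_{k-1}}(\nu,S_{k-1}),\\ \tilde\xi_k(\nu)&:=\Gamma_\nu(J_k)+\Pi_{t_k}(\nu,S_k)-\Pi_{t_{k-1}}(\nu,S_{k-1}).\end{aligned} \tag{8}$$
Summing the first line shows that $V(Q)$ is the stationary mean of $\xi_k(\mu)^2$. Write $\psi_k(\nu):=\xi_k(\nu)^2/(2R'(\nu))$.

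Let $t_*$ be a large integer constant and let $K>t_*$. For levels $\nu_k$ that are functions of $S_0^k$, define
$$\tau:=\min\{k\ge0:\ |\nu_k-\mu|>\eta\ \text{ or }\ t_k=t_*\}.$$

**Lemma 1.** *Suppose that $\nu_0=\mu+O(K^{-1/2})$ and that, for $1\le k\le\tau$,*
$$\nu_k-\nu_{k-1}=-\frac{\xi_k(\nu_{k-1})}{t_kR'(\nu_{k-1})}+O(t_k^{-2}). \tag{9}$$
*Then, for any law of $S_0$,*
$$\mathbf E\,t_\tau=O(1),\qquad \mathbf E\sum_{k=1}^\tau\frac{\psi_k(\nu_{k-1})}{t_k}=\mu\kappa\log K+O(1).$$

*Proof.* See Appendix A. ∎

**Lemma 2.** *If $K$ is large and $|L-KC(Q)|\le\sqrt K$, there are powers $\gamma_k(S_0^{k-d})$ such that $\sum_{k\le K}r(S_k,\gamma_k)\ge L$ on every sequence of gains, and*
$$\mathbf E\sum_{k\le K}\gamma_k=\mu L-KG+\mu\kappa\log K+O(1).$$

*Proof.* Let $\ell_k:=L-\sum_{t\le k}r(S_t,\gamma_t)$. Up to time $\tau$, use $\gamma_k:=\Gamma_{\nu_{k-1}}(J_k)$, where $\nu_k\in I$ solves
$$R_{t_k}(\nu_k,S_k)=\ell_k. \tag{10}$$
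For $t\ge t_*$ we have $\partial_\nu R_t\ge\frac t2\min_IR'$. Hence $\nu_0$ exists and equals $\mu+O(K^{-1/2})$. For $1\le k\le\tau$, equation (10) reads, by (8),
$$R_{t_k}(\nu_k,S_k)-R_{t_k}(\nu_{k-1},S_k)=-\xi_k(\nu_{k-1}).$$
Since $t_*$ is large, it has a solution in $I$ within $O(1/t_k)$ of $\nu_{k-1}$. On that range $\partial_\nu R_{t_k}=t_kR'(\nu_{k-1})+O(1)$, so (9) holds.

We have $\ell_\tau=O(t_\tau)$ and $s_{\min}>0$. A sufficiently large constant power after time $\tau$ therefore meets the target surely. By Lemma 1, its expected energy is $O(1)$.

For $k\le\tau$, (7) and (9) give
$$\begin{aligned}\Pi_{t_k}(\nu_k,S_k)-\Pi_{t_k}(\nu_{k-1},S_k)&=\int_{\nu_{k-1}}^{\nu_k}\nu\,\partial_\nu R_{t_k}(\nu,S_k)\,d\nu\\&=-\nu_{k-1}\xi_k(\nu_{k-1})+\frac{\psi_k(\nu_{k-1})}{t_k}+O(t_k^{-2}).\end{aligned}$$
Add the second line of (8) at $\nu=\nu_{k-1}$, sum over $k\le\tau$, and take expectations. Lemma 1 yields
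$$\mathbf E\sum_{k\le\tau}\gamma_k+\mathbf E\,\Pi_{t_\tau}(\nu_\tau,S_\tau)=\mathbf E\,\Pi_K(\nu_0,S_0)+\mu\kappa\log K+O(1).$$
The second term on the left is $O(\mathbf Et_\tau)=O(1)$. By (2) and (10),
$$\Pi_K(\nu_0,S_0)=KQ+\mu K\big(R(\nu_0)-R(\mu)\big)+O(1)=\mu L-KG+O(1).\qquad∎$$

### C. Encoding and decoding

Let $h:=\log^*(n/\epsilon)=n-K$ and $M_0:=\lfloor e^L/5\rfloor$. Run (4) for $K$ steps with the powers of Lemma 2. The Gaussian variable in (5) then has standard deviation at most $1/4$. Let $\hat W_0$ be the integer nearest to it.

The last $h$ uses follow [7]. Let $D_j:=4\sqrt{T_j}/s_{\min}$. At time $k=K+j$, set
$$u_k=D_j(\hat W_{j-1}-W),\qquad \hat W_j=\hat W_{j-1}-\operatorname{round}\frac{y_k}{S_kD_j}.$$
Given the gains, each $\hat W_j-W$ with $j\ge0$ is a rounded centered Gaussian of standard deviation at most $1/(4\sqrt{T_j})$. Since $\Pr(|N_1|\ge x)\le e^{-x^2/2}$,
$$\mathbf E(\hat W_j-W)^2\le\sum_{l\ge1}(2l-1)e^{-2T_j(2l-1)^2}\le 2T_{j+1}^{-2}.$$
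This phase therefore uses expected energy at most $\sum_j32/(s_{\min}^2T_j)=O(1)$. The decision $\hat W_h$ is wrong with probability at most $2T_{h+1}^{-2}\le1/T_h\le\epsilon/n$.

### D. Proof of achievability in Theorem 1

Take $L:=KC(Q)-\kappa\log K-c_1$. For large $K$, the code above has expected energy at most $KQ-\mu c_1+O(1)$, where the last term does not depend on $c_1$.

Enlarge the message set to size $M:=\lfloor M_0(1-\epsilon/n)/(1-\epsilon)\rfloor$, and send zeros for every added message. The error probability is at most $1-(1-\epsilon/n)M_0/M\le\epsilon$. Since $M_0/M\le(1-\epsilon)(1+O(1/K))$, a large constant $c_1$ makes the expected energy at most $(1-\epsilon)KQ=nP$. Finally, $\log M\ge L-O(1)$. ∎

## IV. The Optimal Scheme for Channels with a Zero Gain

We prove Theorem 2. In this section, constants may depend on all fixed parameters.

**Achievability.** Fix $\theta'\in(\theta,1)$. Choose $\nu$ and $\beta>0$ with $\theta'\Pi(\nu)<P$ and $\theta'R(\nu)>\rho+\beta$. Run (4) with $M_0=\lceil e^{n\rho}\rceil$, and with $\gamma_k=\Gamma_\nu(J_k)$ for $k\le K:=\lfloor\theta'n\rfloor$. By (6) and Azuma's inequality, the event $F:=\{\log(1/\phi_K)<n(\rho+\beta)\}$ has probability at most $e^{-\lambda n}$ for some $\lambda>0$ and all large $n$.

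For $k>K$, use $\gamma_k=\mathbf 1_Fe^{\lambda n}/n$. This adds at most one unit of expected energy, so the budget is met for large $n$. On $F$, each nonzero gain after time $K$ adds at least $\lambda n/3$ to $\log(1/\phi_n)$.

Put $l:=\lceil3(\rho+\beta)/\lambda\rceil$. Then $\log(1/\phi_n)\ge n(\rho+\beta)$ unless fewer than $l$ of the last $n-K$ gains are nonzero. That exception has probability $O(n^lp_{00}^{\,n-K-2l})$. Outside it, rounding in (5) has a doubly exponentially small error probability. Let $n\to\infty$ and then $\theta'\downarrow\theta$.

**Converse.** We may assume $p_{00}>0$. Fix $\theta'<\theta$ and put $K:=\lfloor\theta'n\rfloor$. From each state, fix a path of length $m$ and positive probability ending at $0$. Consider the modified system whose gains, after time $K$, follow that path and then stay at $0$.

The original law dominates a constant multiple of the modified law up to time $K+m$. Thus, in the modified system, these $m$ uses have expected energy $O(n)$ and carry $O(\log n)$ nats. The first $K$ uses carry at most $KC(nP/K)$ nats, by the capacity converse of [3], and the remaining uses carry none. Since $\theta'C(P/\theta')<\rho$, Fano's inequality bounds the modified error probability away from zero.

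Over the whole block, the original law dominates a constant times $p_{00}^{\,n-K}$ times the modified law. Hence $\epsilon^*$ is at least a constant times $p_{00}^{\,n-K}$. Let $n\to\infty$ and then $\theta'\uparrow\theta$. ∎

## V. Connections with Feedback Control

In [3], the communication rate is identified with the open-loop growth rate of a stabilized jump linear system. In (4), the total open-loop growth is $1/\phi_K$. Rule (10) is an outer feedback loop that steers this growth to $e^L$. The next lemma shows that no causal controller saves more than a constant amount of energy.

**Lemma 3.** *For every $K\ge1$ and every law of $S_0$, there is a martingale $\nu_k(S_0^k)\in I$ with $\nu_0=\mu$ such that all integrable powers $\gamma_k(S_0^{k-d})\ge0$ satisfy*
$$\sum_{k=1}^K\mathbf E[\nu_kr(S_k,\gamma_k)-\gamma_k]\le KG-\mu\kappa\log K+O(1).$$

*Proof.* If $K\le t_*$, take $\nu_k\equiv\mu$. Otherwise define $\Delta_k:=\nu_k-\nu_{k-1}$ by (9) without its remainder for $k\le\tau$, and let $\Delta_k:=0$ afterwards. Put $\gamma_k^*:=\Gamma_{\nu_{k-1}}(J_k)$ and $z:=|\gamma_k-\gamma_k^*|$.

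The function $\gamma\mapsto\nu_{k-1}\bar r(J_k,\gamma)-\gamma$ is concave, and strongly concave on bounded sets. Its value at $\gamma_k$ is thus below its maximum by at least a positive constant times $\min(z,z^2)$. On the other hand,
$$|\Delta_k|\,|r(S_k,\gamma_k)-r(S_k,\gamma_k^*)|=O(z/t_k)\quad\text{for }k\le\tau .$$
Condition on $S_0^{k-d}$ and maximize over $z$, recalling that $t_*$ is large. Replacing $\gamma_k$ by $\gamma_k^*$ lowers the $k$th conditional expectation by at most $O(t_k^{-2})$ if $k\le\tau$, and does not lower it otherwise. It therefore suffices to treat $\gamma_k=\gamma_k^*$.

Let $G_t:=\nu R_t-\Pi_t$ and $\Phi_k:=G_{t_k}(\nu_k,S_k)$. By (7), $\partial_\nu G_t=R_t$. Taylor's formula gives
$$\Phi_k=\nu_kR_{t_k}(\nu_{k-1},S_k)-\Pi_{t_k}(\nu_{k-1},S_k)+\Theta_k ,$$
where $\Theta_k=\psi_k(\nu_{k-1})/t_k+O(t_k^{-2})$ for $k\le\tau$ and $\Theta_k=0$ otherwise. By (8),
$$\nu_kr(S_k,\gamma_k^*)-\gamma_k^*+\Phi_k-\Phi_{k-1}=(\nu_{k-1}+\Delta_k)\xi_k(\nu_{k-1})-\tilde\xi_k(\nu_{k-1})+\Theta_k .$$
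For $k\le\tau$ we have $\Delta_k\xi_k(\nu_{k-1})=-2\psi_k(\nu_{k-1})/t_k$. Sum over $k$ and take expectations. The claim follows from Lemma 1, since $\Phi_0=KG+O(1)$ and $\Phi_K=O(1)$. ∎

If $\sum_kr(S_k,\gamma_k)\ge L$ surely, the martingale property gives
$$\mu L\le\mathbf E\Big[\nu_K\sum_kr(S_k,\gamma_k)\Big]=\sum_k\mathbf E[\nu_kr(S_k,\gamma_k)].$$
So the energy in Lemma 2 is the least possible up to $O(1)$.

## VI. A Numerical Example

For $d=0$ we have $\Gamma_\nu(s)=(\nu/2-s^{-2})^+$. Hence $R'(\mu)=q/(2\mu)$ and $\kappa=V/q$, where $q$ is the probability that $\Gamma_\mu(S_k)>0$.

Take the two-state chain of [3], with gains $2$ and $1$ and holding probabilities $0.65$ and $0.38$. Let $P=3$ and $d=0$. The stationary law is $(62/97,35/97)$, the second eigenvalue is $0.03$, and $q=1$. Thus
$$C\approx1.072,\qquad g\approx0.646,\qquad \kappa=\frac{62\cdot35}{97^2}\cdot\frac{1.03}{0.97}\,(\log2)^2\approx0.118 .$$
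Uniformly over $\epsilon\le1/n$ with $\log^*(1/\epsilon)\le\sqrt n$, Theorem 1 gives
$$\log M^*=nC-\kappa\log n-g\log^*(1/\epsilon)+O(1).$$

## VII. Conclusions and Future Work

For Gaussian FSMCs with nonzero gains, an explicit feedback scheme comes within a constant number of bits of the best code. The fading costs a logarithmic number of bits, and each further exponentiation of the reliability costs one channel use.

Theorem 1 does not cover the at most $m-1$ irregular powers, and with a zero gain we have found only the exponent. Refinements in both cases remain open. As in [7], the schemes rely on noiseless feedback and unbounded peak amplitude.

## Appendix

### A. Proof of Lemma 1

For $t_k\ge t_*$, (9) writes $\nu_{k\wedge\tau}-\mu$ as a martingale plus $O(t_k^{-1/2})$. The $i$th martingale increment is $O(1/t_i)$, and $\sum_{i\le k}t_i^{-2}\le2/t_k$. Hence
$$\mathbf E|\nu_{k\wedge\tau}-\mu|=O(t_k^{-1/2}).$$
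If $t_k>t_*$, then $\tau\le k$ implies $|\nu_{k\wedge\tau}-\mu|>\eta$. By Azuma's inequality, this has probability $O(e^{-\lambda t_k})$ for a constant $\lambda>0$. Summing gives $\mathbf Et_\tau=O(1)$.

The functions $\psi_k$ are uniformly bounded and Lipschitz on $I$. Replacing $\nu_{k-1}$ by $\mu$ therefore changes the expected sum by $O(\sum_kt_k^{-3/2})=O(1)$. Extending the sum to $k\le K-1$ changes it by $O(\mathbf Et_\tau)=O(1)$. Finally, $\mathbf E\psi_k(\mu)$ converges geometrically in $k$ to $V/(2R'(\mu))=\mu\kappa$, and $\sum_{k<K}1/t_k=\log K+O(1)$. ∎

### B. The converse proof

**The last channel uses carry little information.** In Lemmas 4 and 5, $W$ may have any law on at most $M$ values, and $S_0$ may have any law independent of $W$. The code has length $n$ and error probability $p_e$. The integer $h$ satisfies $0\le h<n$ and $h\le\log^*(1/p_e)$, and $K:=n-h$.

**Lemma 4.** *With $E:=\mathbf E(\mathcal E_n-\mathcal E_K)$,*
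$$H(W|O_K)\le p_e\log M+\frac{E}{2\mu}+O(1).$$

*Proof.* Let $\epsilon_k$ be the least error probability in guessing $W$ from $O_k$. As in [7], we first show that one use can exponentiate $1/\epsilon_k$ only once.

Replace $u_k$ by zero. Under the resulting law of $(W,O_k)$, every guess errs with probability at least $\epsilon_{k-1}$. The divergence of this law from the true one is $\frac12\mathbf E[S_k^2u_k^2]$. Data processing on the error event of the optimal guess gives, for $k>K$,
$$\epsilon_{k-1}\log(1/\epsilon_k)\le B:=2+s_{\max}^2E/2 .$$
Put $z_k:=3\max(1/\epsilon_k,B)^2\in[12,\infty]$. Then $z_k\le3e^{2z_{k-1}/3}\le e^{z_{k-1}}$.

If $h\ge1$, then $z_n\ge T_{h-1}$, and so $z_{K+1+j}\ge T_j$ for $0\le j<h$. Whenever $T_j>3B^2$, this forces $\epsilon_{K+1+j}\le(3/T_j)^{1/2}$. Since $T_j\ge2^j$,
$$\sum_{k=K}^{n-1}\sqrt{\epsilon_k}=O(\log B). \tag{11}$$

Next, reveal whether the optimal guess at time $k-1$ is correct. If it is, $W$ is known. With $h_b$ the binary entropy, the Gaussian entropy bound gives
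$$\begin{aligned}H(W|O_{k-1})-H(W|O_k)&=I(W;y_k|O_{k-1},S_k)\\&\le h_b(\epsilon_{k-1})+\epsilon_{k-1}\,r\!\left(s_{\max},\frac{\mathbf Eu_k^2}{\epsilon_{k-1}}\right)\le\frac{\mathbf Eu_k^2}{4\mu}+O(\sqrt{\epsilon_{k-1}}).\end{aligned}$$
Here we used $r(s_{\max},x)\le x/(4\mu)+O(1)$, and the information is zero if $\epsilon_{k-1}=0$.

Sum over $k>K$ and apply (11). The resulting term $O(\log B)$ is at most $E/(4\mu)+O(1)$. Fano's inequality $H(W|O_n)\le\log2+p_e\log M$ completes the proof. ∎

**Lemma 5.** $\ \mathbf E\mathcal E_n\ge\mu H(W)-2\mu p_e\log M-KG+\mu\kappa\log K-O(1)$.

*Proof.* Let $\gamma_k:=\mathbf E[u_k^2|S_0^k]$. Let $H_k$ be the conditional entropy of $W$ given $y_1^k$, computed for the realized gains $S_0^k$. Given $S_0^{k-1}$, the gain $S_k$ is independent of $(W,y_1^{k-1})$. Hence $\gamma_k$ depends only on $S_0^{k-d}$, and $H_{k-1}-H_k\le r(S_k,\gamma_k)$.

Multiply by the martingale $\nu_k$ of Lemma 3. Since $\mathbf E[\nu_kH_{k-1}]=\mathbf E[\nu_{k-1}H_{k-1}]$, the sum telescopes:
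$$\mu H(W)-\mathbf E[\nu_KH_K]\le\mathbf E\mathcal E_K+KG-\mu\kappa\log K+O(1).$$
Now use $\nu_K\le2\mu$ and Lemma 4. ∎

**Abandoning a transmission late gains nothing.** When $\epsilon$ is not small, an encoder could watch the noise and gains and give up when they are unfavorable. The positive part in the next lemma accounts for every such strategy.

**Lemma 6.** *For any code of any length $n$ with $M$ equally likely messages, the information density $\imath:=\log[M\Pr(W|O_n)]$ satisfies*
$$\mathbf E(\mu\imath-nG)^+\le\mathbf E\mathcal E_n+O(1).$$

*Proof.* The symbol $X$ denotes a nonnegative random variable with $\mathbf EX=O(1)$, which may change from line to line. Put
$$\gamma_k:=\Gamma_\mu(J_k),\qquad a_k^2:=1+S_k^2\gamma_k,\qquad \omega_k:=\frac{\mu S_k^2}{2a_k^2}.$$
The weights $\omega_k$ are bounded away from zero. By (1), $\mathbf E[\omega_ku_k^2]\le\mathbf Eu_k^2$ and $\mathbf E[\omega_k\gamma_k]=Q$.

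*Step 1: Reference output laws.* Given the gains, let $q_t$ be the product density under which $y_k$ is $\mathcal N(0,1)$ for $k<t$ and $\mathcal N(0,a_k^2)$ for $k\ge t$. The ratio of $\sum_{t=1}^nq_t/(t(t+1))$ to the true conditional output density has mean at most one. Hence, simultaneously for $1\le t\le n$,
$$\imath\le\sum_{k<t}\imath_k^0+\sum_{k\ge t}\imath_k^1+\log(t(t+1))+X, \tag{12}$$
where the Gaussian log-likelihood ratios are
$$\imath_k^0=\tfrac12S_k^2u_k^2+S_ku_kN_k,\qquad \mu\imath_k^1=\omega_ku_k^2+\frac{\mu S_k}{a_k^2}u_kN_k+\big[\mu\log a_k-\omega_k\gamma_kN_k^2\big].$$
The bracket has stationary mean $G$. Apply (6) to $\mu\log a_k-\omega_k\gamma_k$. The bracket becomes $G+\zeta_k+v(S_{k-1})-v(S_k)$, where $v$ is bounded and $\zeta_k$ is a martingale difference with $|\zeta_k|=O(1+N_k^2)$.

*Step 2: Maximal inequalities.* Fix $\beta>0$. Let the $\lambda_k$ be uniformly bounded functions of $S_0^k$, and let $\chi_k\in\{0,1\}$ be determined by $(W,O_{k-1})$. Then, simultaneously for all $t\le n$,
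$$\Big|\sum_{k\le t}\lambda_ku_kN_k\Big|\le\beta\mathcal E_t+X,\qquad \Big|\sum_{k\le t}\chi_k\zeta_k\Big|\le\beta\sum_{k\le t}\chi_k+X, \tag{13}$$
where the bound on $\mathbf EX$ depends on $\beta$. Indeed, for a suitable constant $c_0$ and all small $|\vartheta|$, both
$$\exp\sum_{k\le t}\big(\vartheta\lambda_ku_kN_k-\tfrac12\vartheta^2\lambda_k^2u_k^2\big)\quad\text{and}\quad\exp\sum_{k\le t}\chi_k(\vartheta\zeta_k-c_0\vartheta^2)$$
are supermartingales. By Ville's inequality, each ever exceeds $e^x$ with probability at most $e^{-x}$. Taking small $\vartheta$ of both signs gives (13).

*Step 3: The last time of low energy.* For a small constant $\alpha>0$, let $\chi_k:=\mathbf 1\{\mathcal E_{k-1}>\alpha k\}$. Let $U$ be the last $k\le n$ with $\chi_k=0$; it exists because $\chi_1=0$. Then
$$\mathcal E_{U-1}\le\alpha U,\qquad \sum_{k\le n}\chi_k\le\mathcal E_n/\alpha. \tag{14}$$
Define
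$$Y:=\sum_{k\le n}\Big(\omega_ku_k^2+\frac{\mu S_k}{a_k^2}u_kN_k+\chi_k\zeta_k\Big),\qquad\text{so that}\quad\mathbf EY\le\mathbf E\mathcal E_n.$$

Use (12) with $t=U$. Since $\chi_k=1$ for $k>U$,
$$\mu\imath-nG-Y\le\sum_{k<U}\Big(\mu\imath_k^0-\frac{\mu S_k}{a_k^2}u_kN_k-\chi_k\zeta_k\Big)+\zeta_U-UG+\mu\log(U(U+1))+X.$$
With all weights equal to one, (13) also gives $|\zeta_U|\le2\beta U+X$. For $\beta\le1$, by (13) and (14), the right side is therefore at most
$$\big[(\mu s_{\max}^2/2+1)\alpha+3\beta-G\big]U+\mu\log(U(U+1))+X.$$
Choose $\alpha$ and $\beta$ so that the bracket is at most $-G/2$. Then $\mu\imath-nG\le Y+X$.

Also, (13) and (14) give $Y\ge[\min_k\omega_k-\beta(1+1/\alpha)]\mathcal E_n-X$. After decreasing $\beta$, this yields $0\le Y+X$. Together, the two bounds give $(\mu\imath-nG)^+\le Y+X$. Take expectations. ∎

**Proof of the converse in Theorem 1.** Take a code with $M$ messages, power budget $P$ and error probability at most $\epsilon$. Put $h:=\log^*(n/\epsilon)$ and
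$$\Lambda:=\mu\log M-KG+\mu\kappa\log K .$$
Since $Q+G=\mu C(Q)$, we must show that $\Lambda\le KQ+O(1)$.

*Case 1: $\epsilon\le1/n$.* Here $n/\epsilon\le\epsilon^{-2}\le e^{1/\epsilon}$, so Lemma 5 applies with $h-1$ in place of $h$. By (3), $\epsilon\log M=O(1)$. Thus $\Lambda\le nP+O(1)\le KQ+O(1)$.

*Case 2: $\epsilon>1/n$.* Now $h\le\log^*(n^2)$. We may assume that $n$ is large and that $\Lambda\ge KQ$. Let $b:=\log(2+2\mu s_{\max}^2)$. Split $n=n_1+n_2$ with $n_2:=\lfloor\alpha'n\rfloor$, where the constant $\alpha'\in(0,\frac12)$ is small enough that
$$(2\mu b+1)n_2\le KQ\le\Lambda. \tag{15}$$
Define
$$Z:=-\log\Pr(W|O_{n_1}),\qquad \mathcal A:=\{\hat W=W\},\qquad \mathcal B:=\{Z\le bn_2\},$$
$$\mathcal E':=\mathcal E_n-\mathcal E_{n_1},\qquad \Psi:=(n_2-h)G-\mu\kappa\log K\ge0 .$$
We bound three disjoint parts of the energy.

(a) Lemma 6, applied to the first $n_1$ uses, gives
$$\mathbf E\mathcal E_{n_1}\ge\mathbf E[\mathbf 1_{\mathcal A\cup\mathcal B}(\mu\log M-\mu Z-n_1G)]-O(1). \tag{16}$$

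(b) Condition on $O_{n_1}$ and $\mathcal B$. Future noise and state transitions keep their laws, so what remains is a code of length $n_2$. Its message takes at most $e^{bn_2}$ values and has entropy
$$\mathbf E[Z|O_{n_1},\mathcal B]+\log\Pr(\mathcal B|O_{n_1}).$$
Let $p_e$ be its error probability. If $p_e\le n^{-1/2}$, apply Lemma 5 with $h-1$ in place of $h$, which is allowed because $n^2\le e^{\sqrt n}$. Otherwise apply it with $0$ in place of $h$, and note that $hG\le n_2p_e$. In both cases the logarithmic term is $\mu\kappa\log K+O(1)$. Averaging and using $x\log x\ge-1/e$, we obtain
$$\mathbf E[\mathbf 1_{\mathcal B}\mathcal E']\ge\mathbf E[\mathbf 1_{\mathcal B}(\mu Z-\Psi)]-(2\mu b+1)n_2\Pr(\mathcal B\setminus\mathcal A)-O(1). \tag{17}$$

(c) Let $\jmath$ be the log-likelihood ratio of the last $n_2$ outputs, given the message, the gains and $O_{n_1}$, against i.i.d. $\mathcal N(0,e^b)$ outputs. Since $y_k^2\le2S_k^2u_k^2+2N_k^2$,
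$$\jmath=\frac12\sum_{k>n_1}\big(b-N_k^2+e^{-b}y_k^2\big)\le\frac{bn_2}2+\frac{\mathcal E'}{2\mu}.$$
The decoding regions are disjoint, so $\mathbf E[\mathbf 1_{\mathcal A}e^{Z-\jmath}]\le1$. Hence $\mathbf E[\mathbf 1_{\mathcal A}(Z-\jmath)^+]\le1$. Off $\mathcal B$ we have $bn_2<Z$, and therefore $\mathcal E'\ge\mu Z-2\mu(Z-\jmath)$. As $\Psi\ge0$,
$$\mathbf E[\mathbf 1_{\mathcal A\setminus\mathcal B}\mathcal E']\ge\mathbf E[\mathbf 1_{\mathcal A\setminus\mathcal B}(\mu Z-\Psi)]-O(1). \tag{18}$$

Add (16)–(18). The terms in $Z$ cancel, and $\mu\log M-n_1G-\Psi=\Lambda$. By (15),
$$nP\ge\Lambda\Pr(\mathcal A\cup\mathcal B)-\Lambda\Pr(\mathcal B\setminus\mathcal A)-O(1)\ge(1-\epsilon)\Lambda-O(1).$$
Dividing by $1-\epsilon\ge\delta$ gives $\Lambda\le KQ+O(1)$. ∎

## References

[1] A. J. Goldsmith and P. P. Varaiya, "Capacity of fading channels with channel side information," *IEEE Trans. Inf. Theory*, 1997.

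[2] H. Viswanathan, "Capacity of Markov channels with receiver CSI and delayed feedback," *IEEE Trans. Inf. Theory*, 1999.

[3] J. Liu, N. Elia, and S. Tatikonda, "Capacity-achieving feedback scheme for Gaussian finite-state Markov channels with channel state information," arXiv:0808.2089.

[4] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I," *IEEE Trans. Inf. Theory*, 1966; Part II by Schalkwijk, same volume.

[5] Y. Yang, H. Yuan, C. Qi, F. Cheng, and B. Dai, "Coding for fading channels with imperfect CSI at the transmitter and quantized feedback," arXiv:2601.06501.

[6] D. Fay and O. Sabag, "Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk–Kailath scheme," arXiv:2609.12069.

[7] R. G. Gallager and B. Nakiboğlu, "Variations on a theme by Schalkwijk and Kailath," *IEEE Trans. Inf. Theory*, 2010; arXiv:0812.2709.

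[8] K. Sh. Zigangirov, "Upper bounds for the error probability for channels with feedback," *Probl. Inf. Transm.*, 1970.

[9] L. V. Truong, S. L. Fong, and V. Y. F. Tan, "On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities," *IEEE Trans. Inf. Theory*, 2017; arXiv:1512.05088.

[10] P. Elias, "Channel capacity without coding," MIT Research Laboratory of Electronics, Quarterly Progress Report, 1956.

[11] W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, "Optimum power control at finite blocklength," arXiv:1406.5422.

[12] A. Fu, E. Modiano, and J. N. Tsitsiklis, "Transmission scheduling over a fading channel with energy and deadline constraints," *Proc. CISS*, 2002.

[13] J. Lee and N. Jindal, "Asymptotically optimal policies for hard-deadline scheduling over fading channels," arXiv:0906.5397.

[14] S. Jasin, "Reoptimization and self-adjusting price control for network revenue management," *Oper. Res.*, 2014.

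[15] D. B. Brown, J. E. Smith, and P. Sun, "Information relaxations and duality in stochastic dynamic programs," *Oper. Res.*, 2010.
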